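\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cW}{\mathcal W}
\newcommand{\core}{\mathfrak c}
\newcommand{\ttimes}{\mathbin{\tilde\times}}
\DeclareMathOperator{\Tw}{Tw}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Invariance of the stabilized wrapped Fukaya category]{Invariance of the stabilized wrapped Fukaya category\\ of an arbitrary Liouville manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hu and Shende proved that symplectomorphic weakly Weinstein manifolds have equivalent wrapped Fukaya categories. We consider arbitrary finite type Liouville manifolds, and assume only that their contactizations are contactomorphic. We show that their products with $T^*S^1$ are strictly exact symplectomorphic, and that their products with $T^*[0,1]$ have equivalent wrapped Fukaya categories, compatibly with composition and isotopy. The factor $T^*[0,1]$ can be dropped for weakly Weinstein manifolds and, up to summands, whenever the diagonals are split-generated by product Lagrangians. Whether it can always be dropped is left open.
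\end{abstract}

\maketitle

\section{Introduction}

By a \emph{Liouville manifold} $(X,\lambda)$ we mean the completion of a compact Liouville domain. We write $Z$ for its Liouville vector field, $\varphi^t$ for the flow, and $\core_X$ for the core. A symplectomorphism $\phi:X\to X'$ is \emph{exact} if $\phi^*\lambda'=\lambda+df$, and \emph{strict} if $f$ can be taken with compact support.

The \emph{contactization} of $X$ is $C(X)=(X\times\R,\ker(dz+\lambda))$. All our contactomorphisms preserve coorientations. An exact symplectomorphism lifts to the contactomorphism
\begin{equation}\label{eq:lift}
(x,z)\longmapsto(\phi(x),z-f(x)),
\end{equation}
and every symplectomorphism is isotopic to an exact one \cite[Lem.~11.2]{CE}. Thus
\[
\text{strictly symplectomorphic}\ \Longrightarrow\ \text{symplectomorphic}\ \Longrightarrow\ C(X)\cong C(X').
\]
Courte showed that the first implication cannot be reversed \cite[Cor.~4.5]{Courte}. In Section~\ref{sec:examples} we show that the second cannot either, even for Weinstein manifolds.

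Let $\cW$ denote the wrapped Fukaya category of Ganatra, Pardon and Shende \cite{GPS1,GPS2}. Strict symplectomorphisms act on it \cite{OT}, and so do symplectomorphisms of a compact Liouville domain \cite{KS}. For maps with no control at infinity, invariance of symplectic homology is classical \cite{Seidel,McLean}, and the categorical statement is due to Hu and Shende \cite[Thm.~1.1]{HS}: symplectomorphic \emph{weakly Weinstein} manifolds have equivalent categories $\Tw\cW$. Weakly Weinstein means that the core is mostly Lagrangian, and that each component of its smooth locus has a Lagrangian cocore disk. This is assumed because their proof uses Viterbo restriction, which \cite{GPS2} does not provide in general.

Multiplication by a cotangent fiber $F$ gives a fully faithful \emph{stabilization functor}
\[
\sigma_X:\cW(X)\hookrightarrow\cW(X\times T^*[0,1]),\qquad L\mapsto L\ttimes F .
\]
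When $X$ is weakly Weinstein, $\sigma_X$ is an equivalence on twisted complexes \cite[Thms.~1.5, 1.14]{GPS2}. The following result therefore contains the theorem of Hu and Shende. It has no Weinstein hypothesis, and it asks for less than a symplectomorphism.

\begin{theorem}\label{thm:cat}
Let $X$ and $X'$ be any Liouville manifolds. A contactomorphism $g:C(X)\to C(X')$ induces a quasi-equivalence
\[
g_*:\cW(X\times T^*[0,1])\xrightarrow{\ \sim\ }\cW(X'\times T^*[0,1]).
\]
In particular, these categories are equivalent whenever $X$ and $X'$ are symplectomorphic. Moreover:
\begin{enumerate}
\item[(a)] Up to isomorphism, $g_*$ depends only on the smooth isotopy class of $g$ among contactomorphisms, and $(g'g)_*\cong g'_*g_*$.
\item[(b)] If $g$ is the lift \eqref{eq:lift} of $\phi$, then $g_*\sigma_X(L)\cong\sigma_{X'}(\phi(L))$ for every closed connected exact Lagrangian $L$.
\end{enumerate}
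\end{theorem}

Nothing is assumed at infinity about $g$ or about the isotopies. We deduce Theorem~\ref{thm:cat} from a geometric statement whose proof uses no Floer theory. Write $(q,p)$ for the coordinates on $T^*\R$, and $S^1=\R/\Z$. Call a symplectomorphism $X\times T^*\R\to X'\times T^*\R$ \emph{periodic} if it commutes with $q\mapsto q+1$ and descends to a strict symplectomorphism $X\times T^*S^1\to X'\times T^*S^1$.

\begin{theorem}\label{thm:geo}
A contactomorphism $g:C(X)\to C(X')$ determines a periodic symplectomorphism $\Phi_g$. In particular, $X\times T^*S^1$ and $X'\times T^*S^1$ are strictly symplectomorphic. Up to isotopy through periodic symplectomorphisms, $\Phi_g$ depends only on the isotopy class of $g$, and $\Phi_{g'g}=\Phi_{g'}\Phi_g$.
\end{theorem}

Courte's examples show that the extra factor is needed here. The result is a symplectic analogue of the fact that a homotopy equivalence becomes simple after multiplication by a circle \cite{KwSz}. The proof interpolates between two of the mapping tori introduced by Huang \cite{Huang}.

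We return to the unstabilized category. Say that $X$ has \emph{resolved diagonal} if the diagonal is split-generated in $\cW(X^-\times X)$ by product Lagrangians. This condition does not refer to the core. It is the geometric counterpart of Abouzaid's non-degeneracy condition; compare \cite{Abouzaid,Ganatra}.

\begin{corollary}\label{cor:unstable}
Suppose $C(X)\cong C(X')$, for instance because $X$ and $X'$ are symplectomorphic.
\begin{enumerate}
\item[(a)] If $X'$ is weakly Weinstein, there is a fully faithful functor $\Tw\cW(X)\to\Tw\cW(X')$. It is an equivalence if $X$ is also weakly Weinstein.
\item[(b)] If $X'$ has resolved diagonal, there is a fully faithful functor $\Perf\cW(X)\to\Perf\cW(X')$. It is an equivalence if $X$ also has resolved diagonal.
\end{enumerate}
\end{corollary}

In particular, the group of isotopy classes of contactomorphisms of $C(X)$ acts on $\Tw\cW(X)$ for every Weinstein manifold $X$.

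One would like to know that $\Tw\cW(X)\simeq\Tw\cW(X')$ for \emph{all} symplectomorphic Liouville manifolds. We do not prove this, and we have no counterexample. By Theorem~\ref{thm:cat}, it would follow if the image of $\sigma_X$ always generates.

\subsection*{Conventions}
Lagrangians are embedded, exact, and cylindrical at infinity, and so are their isotopies. The reader may take $\cW$ to be ungraded and over $\Z/2$. For other coefficients and gradings, see Remark~\ref{rem:branes}.

\section{Mapping tori of contact contractions}

A compact set $P$ is \emph{absorbing} for a flow $\varphi^t$ if every compact set $P'$ satisfies $\varphi^{-t}(P')\subset P$ for all large $t$. Let $B$ be a compact convex polytope. A \emph{Liouville family} over $B$ is a submersion $M\to B$ with smoothly varying Liouville forms $\theta_b$ on the fibers, such that the fiberwise Liouville flow is complete and has an absorbing set in $M$.

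\begin{lemma}\label{lem:family}
The fibers of a Liouville family are Liouville manifolds. Given $b_0\in B$, there is a smooth family of strict symplectomorphisms $M_{b_0}\to M_b$, equal to the identity at $b=b_0$, whose primitives are supported in a fixed compact set.
\end{lemma}

\begin{proof}
Let $\chi:M\to[0,1]$ be smooth, compactly supported, and equal to $1$ on an absorbing set. Put
\[
h(x)=\int_0^\infty(1-\chi)(\varphi^{-t}x)\,dt .
\]
Locally in $x$ the integral runs over a bounded interval, so $h$ is smooth, and $Zh=1-\chi$. If $h(x)\le c$, the backward orbit of $x$ meets $\supp\chi$ within time $c+1$. Hence $h$ is proper.

For $c>\max_{\supp\chi}h$ we have $Zh=1$ on $\{h\ge c\}$. By Ehresmann's theorem, $\{h\le c\}\to B$ is then a bundle of Liouville domains, and $M$ is its fiberwise completion. Now apply the Gray--Moser argument \cite[Prop.~11.8]{CE} along the segments from $b_0$.
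\end{proof}

We call these maps \emph{transport}. Two trivializations as in the lemma differ by a smooth family of strict automorphisms. So, up to isotopy through strict maps, transport is unique and is compatible with concatenation and with restriction to a smaller polytope. It lifts to any covering space of $M$. If $L_b\subset M_b$ is a smooth family of Lagrangians, cylindrical outside one compact subset of $M$, then transport takes $L_{b_0}$ to a Lagrangian isotopic to $L_b$.

Let $(C,\eta)$ be a manifold with a contact form, and let $(C\times\R_s,\ \theta=e^s\eta)$ be its symplectization. A contactomorphism $\psi$ with $\psi^*\eta=e^{-\rho}\eta$ lifts to the $\theta$-preserving map
\[
\tilde\psi(c,s)=(\psi(c),s+\rho(c)).
\]
We call $\psi$ a \emph{contraction on} a compact set $K$ if $\psi(K)\subset\Int K$ and $\rho\ge1$ on $K$. Its \emph{basin} is the open $\psi$-invariant set $U=\bigcup_{k\ge0}\psi^{-k}(\Int K)$. Define
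\[
M(\psi)=(U\times\R,\theta)/\langle\tilde\psi\rangle .
\]
This is a completed form of the construction of \cite{Huang}. Once $U$ is given, it does not depend on $K$ or $\eta$.

\begin{lemma}\label{lem:torus}
If $\psi_b$, $b\in B$, is a smooth family of contractions on the same set $K$, then the $M(\psi_b)$ form a Liouville family.
\end{lemma}

\begin{proof}
The set $\mathcal U=\{(b,c):c\in U_b\}$ is open in $B\times C$. Let $P'\subset\mathcal U\times\R$ be compact. There is a $k_0$ such that $\psi_b^k(c)\in K$ for all $(b,c,s)\in P'$ and all $k\ge k_0$. From then on, each application of $\tilde\psi$ raises $s$ by an amount in $[1,R]$, where $R=\max_{B\times K}\rho$. Hence $\tilde\psi^k(P')\cap P'=\emptyset$ for $|k|$ large. So the $\Z$-action is proper and free, and the quotient is a manifold submersing onto $B$.

The Liouville flow is translation in $s$, so it is complete. For $t$ large and $(b,c,s)\in P'$, the point $\tilde\psi^{k_0}(b,c,s-t)$ has negative last coordinate. A further iterate therefore lies in $B\times K\times[0,R]$. The image of this compact set is absorbing.
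\end{proof}

The contactization $C(X)$, with $\eta=dz+\lambda$, carries the contact flow
\[
a^t(x,z)=(\varphi^t(x),e^tz),\qquad (a^t)^*\eta=e^t\eta .
\]
If $X_0\subset X$ is a Liouville domain completing to $X$, then $X_0\times[-1,1]$ is absorbing for $a^t$. For $T\ge1$, the map $a^{-T}$ is a contraction on this set, and its basin is all of $C(X)$.

\begin{lemma}\label{lem:model}
$M(a^{-T})$ is identified with $(X\times T^*S^1,\ \lambda+p\,dq-\kappa\,dp)$, where $\kappa=1/T$. The deck transformation corresponds to $q\mapsto q+1$. As $\kappa$ ranges over $[0,1]$, these forms make up a Liouville family.
\end{lemma}

\begin{proof}
Use the coordinates
\begin{equation}\label{eq:coords}
y=\varphi^s(x),\qquad q=s/T,\qquad p=-Te^sz .
\end{equation}
Since $\lambda(Z)=0$, we have $y^*\lambda=e^s\lambda$. Also $p\,dq-T^{-1}dp=e^s\,dz$. The sum is $\theta$. The deck transformation $(x,z,s)\mapsto(\varphi^{-T}x,e^{-T}z,s+T)$ fixes $y$ and $p$ and adds $1$ to $q$. Finally, the Liouville field is $Z+p\,\partial_p+\kappa\,\partial_q$, so $X_0\times\{|p|\le1\}$ is absorbing, uniformly in $\kappa$.
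\end{proof}

\section{Proof of Theorem \ref{thm:geo}}

The two contactizations give two flows on one contact manifold. We pass from one to the other by running each for part of a long time $T$. At least one of them then runs for long enough to undo the effect of the other. To treat compositions, we allow any number of flows.

\subsection{A common trapping region}
Let $g_i:C\to C(X_i)$, $0\le i\le m$, be contactomorphisms. Let $\eta_i$ and $a_i^t$ be the pulled back contact forms and flows, and fix any contact form $\eta$ on $C$. For $u$ in the standard simplex $\Delta^m$, set
\[
\psi_{u,T}=a_m^{-u_mT}\circ\cdots\circ a_0^{-u_0T}.
\]

\begin{lemma}\label{lem:trap}
There is a compact set $K_0\subset C$, absorbing for each $a_i$, with the following property. If $K$ is compact, $K_0\subset\Int K$, and $T$ is sufficiently large in terms of $K$, then for every $u\in\Delta^m$ the map $\psi_{u,T}$ is a contraction on $K$, and $\psi_{u,T}(K)\subset K_0$.
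\end{lemma}

\begin{proof}
Choose a compact set $N$ which is absorbing for all the $a_i$. For compact $P$, let $P^+$ be the closure of $\bigcup_i\bigcup_{t\ge0}a_i^{-t}(P)$. It is compact and contains $P$. Write $P^{+j}$ for the result of applying this operation $j$ times, and take $K_0=N^{+m}$.

Given $K$, put $K'=K^{+(m+1)}$. As the factors of $\psi_{u,T}$ are applied in turn, all the images of $K$ stay in $K'$. Choose $t_0$ so that $a_i^{-t}(K')\subset N$ for all $i$ and all $t\ge t_0$. If $T\ge(m+1)t_0$, then $u_iT\ge t_0$ for some $i$. After that factor the image of $K$ lies in $N$. At most $m$ factors remain, so the final image lies in $K_0$.

Choose $c$ with $e^{-c}\eta\le\eta_i\le e^c\eta$ on $K'$ for all $i$. The $i$-th factor multiplies $\eta_i$ by $e^{-u_iT}$. So at the points concerned it multiplies $\eta$ by at most $e^{2c-u_iT}$. Hence $\rho\ge T-2c(m+1)$ on $K$, and this is at least $1$ for $T$ large.
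\end{proof}

The same proof works, with the same $K_0$ and $T$ for all parameter values, when the $g_i$ depend smoothly on a parameter in $[0,1]$ and the $X_i$ vary in Liouville families.

\subsection{Construction of $\Phi_g$}
Take $C=C(X)$, $m=1$, $g_0=\mathrm{id}$ and $g_1=g$. Choose $K$ and $T$ as in Lemma~\ref{lem:trap}. By Lemma~\ref{lem:torus}, the $M(\psi_{u,T})$ form a Liouville family over $\Delta^1$. At the two vertices the basin is all of $C$, because $K_0$ is absorbing. Transport in this family and in the families of Lemma~\ref{lem:model} gives strict symplectomorphisms
\begin{equation}\label{eq:three}
X\times T^*S^1\longrightarrow M(a_0^{-T})\longrightarrow M(a_1^{-T})\longrightarrow X'\times T^*S^1 .
\end{equation}
All three families come with infinite cyclic covers, and these match at the endpoints by Lemma~\ref{lem:model}. So \eqref{eq:three} lifts to a periodic symplectomorphism $\Phi_g$.

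\subsection{Independence of choices}
For fixed $K$, two admissible values of $T$ are compared by the Liouville family over $\Delta^1\times[T_1,T_2]$. Over the two vertices of $\Delta^1$, this family is a part of the family of Lemma~\ref{lem:model}. So the two maps $\Phi_g$ are isotopic. If $K$ is enlarged and $T$ is then taken large, $\psi_{u,T}$ sends the larger set into $K_0\subset\Int K$. The basins are therefore unchanged, and so is $\Phi_g$.

An isotopy of $g$ gives a Liouville family over $\Delta^1\times[0,1]$, and hence an isotopy of $\Phi_g$. For a composition, apply Lemma~\ref{lem:trap} with $m=2$ to $\mathrm{id}$, $g$ and $g'g$. The three edges of the resulting family over $\Delta^2$ are the families which define $\Phi_g$, $\Phi_{g'}$ and $\Phi_{g'g}$. Hence $\Phi_{g'}\Phi_g$ is isotopic to $\Phi_{g'g}$. \qed

\begin{remark}\label{rem:branes}
Lifted transport along $\Delta^1$ is an isotopy of symplectic embeddings $C\times\R\to U_u\times\R\subset C\times\R$, starting from the identity. So in the coordinates \eqref{eq:coords}, $\Phi_g$ is isotopic through symplectic embeddings to the symplectization of $g$. An identification of grading and orientation data by $g$ thus gives one by $\Phi_g$. With this understood, what follows applies for any choice of such data.
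\end{remark}

\section{Proof of Theorem \ref{thm:cat}}

An \emph{inclusion of Liouville sectors} is a proper codimension zero embedding which preserves the Liouville form up to the differential of a compactly supported function. It is \emph{trivial} if its image can be deformed to the whole target through included sectors \cite[Def.~2.4]{GPS1}. We use three facts.
\begin{enumerate}
\item[(W1)] Inclusions induce functors on $\cW$, compatibly with composition. Trivial inclusions induce quasi-equivalences, and isotopic Lagrangians are isomorphic objects \cite[\S3, in particular Lem.~3.33]{GPS1}.
\item[(W2)] A strict automorphism of a sector which is isotopic to the identity through strict automorphisms induces a functor isomorphic to the identity \cite{OT}.
\item[(W3)] There is a fully faithful K\"unneth functor $\cW(X)\otimes\cW(Y)\to\cW(X\times Y)$, $(L,K)\mapsto L\ttimes K$ \cite[Thm.~1.5]{GPS2}. It is natural for inclusions of sectors; see \cite{GPS2} and \cite[\S1.1]{LST}.
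\end{enumerate}

We recall the definition of $L\ttimes K$ from \cite{GPS2}. After a compactly supported isotopy of $L$ and $K$, there are compactly supported functions $h$ on $X$ and $k$ on $Y$ such that $\lambda_X-dh$ vanishes on $L$ and $\lambda_Y-dk$ vanishes on $K$. Then $L\times K$ is cylindrical for the sum of these two forms. Up to isotopy, $L\ttimes K$ is its transport back to $\lambda_X+\lambda_Y$ along the linear family. The functions $h$ and $k$ can be chosen smoothly in parameters. Consequently,
\begin{equation}\label{eq:commute}
\text{up to isotopy, $\ttimes$ commutes with transport in either factor.}
\end{equation}

\subsection{The equivalence}
Let $\Phi=\Phi_g$. The function $q\circ\Phi-q$ descends to $X\times T^*S^1$. Outside a compact set it is invariant under the Liouville flow, because $\Phi$ is strict and the flow preserves $q$. It is therefore bounded, say by $c$.

Put $E_k=X\times T^*[-k,k+1]$ and $E_k'=X'\times T^*[-k,k+1]$. Then $\Phi$ and $\Phi^{-1}$ restrict to proper embeddings
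\[
E_0\xrightarrow{\ \Phi\ }E'_c\xrightarrow{\ \Phi^{-1}\ }E_{2c}\xrightarrow{\ \Phi\ }E'_{3c}.
\]
Their primitives are pulled back from compactly supported functions on the quotients by $\Z$, so they have compact support on each of these sectors. The three maps are thus inclusions of Liouville sectors.

The two composites of consecutive maps are the trivial inclusions $E_0\subset E_{2c}$ and $E_c'\subset E_{3c}'$. By (W1), the middle functor has a left and a right inverse on cohomology categories. Hence all three functors are quasi-equivalences. (Interleaving is also the last step in \cite{HS}, there with Viterbo restrictions.) Define $g_*$ to be the composite
\[
\cW(E_0)\xrightarrow{\ \sim\ }\cW(E_c')\xleftarrow{\ \sim\ }\cW(E_0').
\]
By (W1), it does not change when $c$ is increased.

\begin{remark}
Only (W1) has been used so far. So any invariant of sectors which is covariant for inclusions, and which inverts the trivial ones, takes the same value on $X\times T^*[0,1]$ and $X'\times T^*[0,1]$.
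\end{remark}

\subsection{Composition and isotopy}
By Theorem~\ref{thm:geo} and (W1), part (a) follows once we know that isotopic periodic symplectomorphisms induce isomorphic functors. Let $\Phi_v$ be an isotopy. Write $\theta$ and $\theta'$ for the Liouville forms, $\Phi_v^*\theta'=\theta+df_v$, and let $V_v$ be the generating vector field. By Cartan's formula, $V_v$ has the Hamiltonian $\theta'(V_v)-\dot f_v\circ\Phi_v^{-1}$, which is linear at infinity on each $E_k'$.

Choose $c$ so that every $\Phi_v(E_0)$ lies in $E_c'$. Multiply the Hamiltonian by a function of $q$ which equals $1$ on $[-c,c+1]$ and has support in $(-c-1,c+2)$. The product is still linear at infinity. Its flow is an isotopy of strict automorphisms of $E_{c+1}'$ which carries $\Phi_0|_{E_0}$ to $\Phi_v|_{E_0}$. Now apply (W2).

\subsection{Closed Lagrangians}
For part (b), deform $\lambda$ and $\lambda'$ by differentials of compactly supported functions, so that they vanish on $L$ and $\phi(L)$ respectively. The map $\phi$ stays exact throughout. By the parametric form of Lemma~\ref{lem:trap}, $\Phi_g$ commutes with transport along these deformations, up to isotopy. By \eqref{eq:commute}, we may therefore assume $\lambda|_L=0$ and $\lambda'|_{\phi(L)}=0$. After adding a constant to $f$, we also have $f|_L=0$.

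Both $a_0^t$ and $a_1^t$ now preserve $L\times\R$, and act on its second factor by $z\mapsto e^tz$. Both multiply $dz+\lambda$ by $e^t$. So for every $u$, the deck transformation of $M(\psi_{u,T})$ preserves $L\times\R_z\times\R_s$, and acts on $(z,s)$ by $(e^{-T}z,s+T)$. The image of this set is a closed submanifold of $M(\psi_{u,T})$. The functions $(q,p)$ of \eqref{eq:coords} make it an $L$-bundle over $T^*S^1$, and the Liouville form restricts to the pullback of $p\,dq-\kappa\,dp$.

Choose a smooth function $\ell$ with $\ell(p)=\log|p|$ for $|p|\ge1$, and let $\gamma_\kappa=\{q=\kappa\ell(p)\}\subset T^*S^1$. This curve is cylindrical for $p\,dq-\kappa\,dp$, and $\gamma_0=F$. The preimages of $\gamma_\kappa$ in these $L$-bundles form a family of Lagrangians in the $M(\psi_{u,T})$. At the two vertices they are $L\times\gamma_\kappa$ and $\phi(L)\times\gamma_\kappa$. Letting $\kappa$ decrease to $0$, we find that \eqref{eq:three} takes $L\times F$ to a Lagrangian isotopic to $\phi(L)\times F$. The isotopy lifts to $X'\times T^*\R$ with $q$ bounded, and (b) follows from (W1). \qed

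\section{Proof of Corollary \ref{cor:unstable}}

Consider the functors
\[
\cW(X)\xrightarrow{\ \sigma_X\ }\cW(X\times T^*[0,1])\xrightarrow[\sim]{\ g_*\ }\cW(X'\times T^*[0,1])\xleftarrow{\ \sigma_{X'}\ }\cW(X').
\]
All are fully faithful. For a weakly Weinstein manifold, stabilization becomes an equivalence on $\Tw$, and this gives (a). Part (b) follows in the same way from the next statement.

\begin{proposition}
If $X$ has resolved diagonal, then the image of $\sigma_X$ split-generates $\cW(X\times T^*[0,1])$.
\end{proposition}

\begin{proof}
We first show that the objects $L\ttimes F$ split-generate $\cW(M)$, where $M=X\times T^*S^1$. The category $\cW((T^*S^1)^-\times T^*S^1)$ is generated by the cocore $F\times F$ \cite[Thm.~1.14]{GPS2}. Liouville forms vanish on diagonals, so $\Delta_M=\Delta_X\times\Delta_{T^*S^1}$ is the K\"unneth image of the two diagonals. By hypothesis, $\Delta_M$ is therefore split-generated by objects $(L\ttimes L')\ttimes(F\times F)$.

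After reordering the factors, such an object is isotopic to $(L\ttimes F)\ttimes(L'\ttimes F)$. To see this, deform the forms on $X^-$ and $X$ so that they vanish on $L$ and $L'$. By \eqref{eq:commute}, transport takes both objects to the ordinary fourfold product.

Now pull back Yoneda modules along $\cW(M)^{\mathrm{op}}\otimes\cW(M)\to\cW(M^-\times M)$. For suitable Floer data, $\Delta_M$ pulls back to the diagonal bimodule \cite[Prop.~1.6]{GPS2}. By full faithfulness, the product objects pull back to bimodules $\hom(-,A)\otimes\hom(A',-)$, with $A$ and $A'$ of the form $L\ttimes F$. Evaluate the second variable at an arbitrary object $K$. This shows that $\hom(-,K)$ lies in the localizing subcategory generated by the modules $\hom(-,A)$. It is compact, so it lies in the thick subcategory they generate \cite{Neeman}. This proves the first claim.

Embed $I=[0,1]$ as an arc in $S^1$, and embed the annulus $S^1\times I$ in a disk $D$. We obtain
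\[
\cW(X\times T^*I)\xrightarrow{\ \iota\ }\cW(X\times T^*S^1)\xrightarrow{\ \sigma\ }\cW(X\times T^*(S^1\times I))\xrightarrow{\ j\ }\cW(X\times T^*D).
\]
By naturality in (W3), $j\sigma\iota$ is the stabilization functor of the sector $X\times T^*I$, followed by the functor of the trivial inclusion $X\times T^*(I\times I)\subset X\times T^*D$ (with corners rounded). So $j\sigma\iota$ is fully faithful.

Let $K$ be an object of $\cW(X\times T^*I)$. By the first claim, $\iota K$ is split-generated by the objects $\iota\sigma_X(L)$. Hence $j\sigma\iota K$ is split-generated by the objects $j\sigma\iota\sigma_X(L)$. By full faithfulness, $K$ is split-generated by the objects $\sigma_X(L)$.
\end{proof}

\section{Examples}\label{sec:examples}

Theorem~\ref{thm:cat} relaxes two hypotheses of \cite[Thm.~1.1]{HS}. We show that each relaxation admits new examples.

\subsection{Manifolds which are not weakly Weinstein}
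McDuff \cite{McDuff} constructed Liouville structures on $Y\times\R$, where $Y$ is the unit cotangent bundle of a closed hyperbolic surface. A mostly Lagrangian core in a $4$-manifold has dimension at most $2$, whereas here $H^3\ne0$. So this manifold carries no weakly Weinstein structure. Its wrapped category is nonzero, since it contains closed exact Lagrangian tori \cite{CLMM}. Theorems~\ref{thm:cat} and~\ref{thm:geo} apply to any two Liouville forms for the given symplectic form, and to all of its exact symplectomorphisms.

\subsection{Weinstein manifolds with the same contactization}

\begin{proposition}
For every connected Weinstein $4$-manifold $V$, there is a Weinstein $4$-manifold $X$, not homeomorphic to $V$, with $C(X)\cong C(V)$.
\end{proposition}

We use two h-principles for properly embedded connected submanifolds of a contact $5$-manifold \cite{Murphy}, \cite[Ch.~7]{CE}. A formal Legendrian embedding which is genuine outside a compact set is formally isotopic, with compact support, to a loose Legendrian embedding. A compactly supported formal isotopy between loose Legendrians can be replaced by a compactly supported Legendrian isotopy. Both statements also hold for isotropic arcs, with no looseness condition.

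\begin{proof}
Attach a Weinstein $1$-handle to a domain completing to $V$, and call the new contact boundary $(Y,\alpha)$. Attach a $2$-handle along a stabilized Legendrian representative $J$ of Mazur's knot \cite{Mazur} in the new $S^1\times S^2$ summand. Let $X$ be the completion. Then $\partial_\infty X=\partial_\infty V\,\#\,\Sigma$, where $\Sigma$ is a surgery on Mazur's knot. By Property R \cite{Gabai}, $\Sigma\ne S^3$, so $\pi_1\Sigma\neq1$ by the Poincar\'e conjecture. By Grushko's theorem, $X$ and $V$ have different fundamental groups at infinity.

Put $C=C(X)$, and let $C'=C(V)$, an open subset of $C$. Regard the cores as lying in $\{z=0\}$. Then $\core_X=\core_V\cup A\cup D$, with $A$ an open isotropic arc and $D$ an open Legendrian disk.

\emph{The disk is loose.} Over a collar $Y\times[r_1,r_2]$, the contact structure of $C$ is $\ker(\alpha+x\,dz)$, where $x=1/r$. Flowing along the Reeb field for time $xz$ identifies this region with $Y\times T^*[x_1,x_2]$, and identifies $D$ with the product of $J$ and the zero section. Since $J$ is stabilized and the cotangent fibers are unbounded, this product contains a loose chart.

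\emph{Moving the core into $C'$.} The knot $J$ passes algebraically once over the $1$-handle. As in \cite{Mazur}, the two handles cancel smoothly after multiplying by an interval. So any compact subset of $C$ can be moved into $C'$ by a compactly supported smooth isotopy which fixes a prescribed compact subset of $C'$.

Apply this to $A$, keeping a neighborhood of $\core_V$ fixed. We obtain a formal isotropic isotopy, and hence a compactly supported contact isotopy of $C\setminus\core_V$ which moves $A$ into $C'$. Then do the same for $D$, in the complement of $\core_V$ and the moved arc. The result is a contactomorphism of $C$ which is the identity near $\core_V$ and moves $\core_X$ into $C'$.

\emph{Moving a compact set into $C'$.} Cut off the contact Hamiltonian of $a^t$ near $\core_X$. The resulting backward flow moves any compact set into a prescribed neighborhood of $\core_X$. So for each compact $P\subset C$ there is a contactomorphism $h$ of $C$, equal to the identity near $\core_V$, with $h(P)\subset C'$.

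We may also ask that $h$ fix a given compact set $P'\subset C'$ pointwise. Indeed, let $b^t$ be the backward flow of $C'$, cut off so that it has compact support in $C'$ and still takes $P'$ into arbitrarily small neighborhoods of $\core_V$. Enlarge $P$ to contain this support, choose $h$ for the enlarged set, and replace $h$ by $b^{-t}hb^t$ with $t$ large.

\emph{Exhaustion.} We finish by the classical monotone union argument. Let $P_i$ be a compact exhaustion of $C$. We construct contactomorphisms $H_i$ of $C$ and a compact exhaustion $P_i'$ of $C'$, starting from $H_0=\mathrm{id}$ and $P_0'=\emptyset$. Given $H_i$ and $P_i'$, choose $h$ which fixes $P_i'$ and moves $H_i^{-1}(P_{i+1})$ into $C'$. Set $H_{i+1}=H_ih^{-1}$, and take $P_{i+1}'$ large enough to contain $H_{i+1}^{-1}(P_{i+1})$. Then $H_{i+1}=H_i$ on $P_i'$, and $H_{i+1}(P_{i+1}')\supset P_{i+1}$. The limit is a contactomorphism $C'\to C$.
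\end{proof}

For these pairs, Corollary~\ref{cor:unstable} gives $\Tw\cW(X)\simeq\Tw\cW(V)$, and Theorem~\ref{thm:geo} gives a strict symplectomorphism $X\times T^*S^1\cong V\times T^*S^1$, although $X$ and $V$ are not homeomorphic.

\end{document}
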